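\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\widehat{G}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Id}{\mathbf{1}}

\begin{document}

\title[Sharp Fourier type: an elementary approach]
{Sharp Fourier type with respect to compact groups: \\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Garc\'{\i}a-Cuerva, Marco and
Parcet on the growth of the Fourier type constants of $l^p(n)$ with respect
to a compact semisimple Lie group. The local Hausdorff-Young inequality
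behind it is deduced from Plancherel's theorem and H\"older's inequality.
A separate argument computes these constants exactly for every infinite
compact group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact group, $E$ an operator space and $1 \le q \le 2$, with
conjugate exponent $q'$. The best constant in the $E$-valued Hausdorff-Young
inequality on $G$ is
$$\Co_q^1(E,G) = \|\Fo_{G,E}\|_{cb(L_E^q(G), \Le_E^{q'}(\G))},$$
and $E$ has Fourier type $q$ when this number is finite, see \cite{GP}. The
main theorem of Garc\'{\i}a-Cuerva, Marco and Parcet \cite{GMP} says that,
for a compact semisimple Lie group $G$ and $1 \le p < q \le 2$,
$$\K(G,q) \, n^{1/p-1/q} \le \Co_q^1(l^p(n),G) \le n^{1/p-1/q}
\qquad (n \ge 1)$$
with $\K(G,q) > 0$. It implies that infinite-dimensional Lebesgue spaces
$L^p$ and Schatten classes $S^p$ have no Fourier type better than $p$. Our
purpose is to prove this theorem without the structure theory of semisimple
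groups.

Section \ref{Section-Setting} fixes the notation and contains the upper
estimate. In section \ref{Section-Growth} we obtain the lower estimate with
the constant
\begin{equation} \label{K}
\K(G,q) = \inf_{\U} \, \sup \left\{
\frac{\|\widehat{f}\|_{\Le^{q'}(\G)}}{\|f\|_{L^q(G)}} : \
0 \neq f \in L^q(G) \ \mbox{central}, \ \mathrm{supp}(f) \subset \U \right\},
\end{equation}
where $\U$ runs over the neighborhoods of the identity $\Id$. This step, by
disjoint translates of a central function, is taken from \cite{GMP}. Our only
change is that the translations need not commute.

The real difficulty is the local Hausdorff-Young inequality $\K(G,q) > 0$.
On the circle, Andersson \cite{An} and Sj\"olin \cite{Sj} identified the local
constant with the Babenko-Beckner constant
$\mathcal{B}_q = (q^{1/q}/q'^{\,1/q'})^{1/2}$. The proof in \cite{GMP}, see
also \cite{Pa}, adapts Andersson's Riemann sums by means of Weyl's
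integration, character and dimension formulas, and treats separately the
groups which are not simply connected. Later Cowling, Martini, M\"uller and
Parcet \cite{CMMP} proved that $\K(G,q) = \mathcal{B}_q^{\dim G}$ for compact
connected Lie groups. Their lower bound comes from transplanting powers of
convolution operators from the group to its Lie algebra. All these arguments
compare the Fourier transform on $G$ with a Euclidean one.

In section \ref{Section-Local} we show that positivity requires no such
comparison. If $V$ is a small ball around $\Id$, the Fej\'er type kernel
$f = \mu(V)^{-1} 1_V * 1_V$ has $\|\widehat{f}\|_{\Le^1(\G)} = 1$, while its
$L^2$ norm is large because its support is small. H\"older's inequality then
forces $\|\widehat{f}\|_{\Le^{q'}(\G)}$ to be large. The result is
$\K(G,q) \ge 2^{-\dim G/q}$ for every compact Lie group. The ingredients are
classical. The $L^2$ estimate is the usual lower bound for the additive
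energy of a set of small doubling \cite[Section 2.3]{TV}, and the link between
Hausdorff-Young constants and sets resembling subgroups goes back to Russo
\cite{Ru} and Fournier \cite{Fou}.

The proof of the theorem is complete at that point. Section
\ref{Section-Exact} is a supplement in which matrix-valued test functions give
$$\Co_q^1(l^p(n),G) = \Co_q^1(l^{p'}(n),G) = n^{1/p-1/q}$$
for every infinite compact group. The second equality answers the problem
posed in the introduction of \cite{GMP}. The closest earlier work is that of
Junge and Parcet \cite{JP}, who found the sharp type and cotype exponents of
$L^p$ with respect to systems of random unitaries by embedding Schatten
classes into $S^p(l^q)$. The idea that matrix coefficients reveal these
exponents is theirs. We have not found the exact values in the literature.

\section{Setting of the problem} \label{Section-Setting}

Let $\mu$ be the Haar probability measure of a compact group $G$, and let
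$d_\pi$ be the degree of $\pi \in \G$. For $f \in L_E^1(G)$ and
$1 \le s < \infty$ we put
$$\widehat{f}(\pi) = \int_G f(g) \pi(g)^* \, d\mu(g), \qquad
\|\widehat{f}\|_{\Le_E^s(\G)} = \Big( \sum_{\pi \in \G} d_\pi
\|\widehat{f}(\pi)\|_{S_{d_\pi}^s(E)}^s \Big)^{1/s},$$
and for $s = \infty$ we take the supremum of the norms in $M_{d_\pi}(E)$.
The subscript $E$ is omitted when $E = \C$. If $f$ is scalar and central,
Schur's lemma gives $\widehat{f}(\pi) = \gamma_\pi I$ with
$\gamma_\pi \in \C$, so that
\begin{equation} \label{Central}
\|\widehat{f}\|_{\Le^s(\G)}^s = \sum_{\pi \in \G} d_\pi^2 |\gamma_\pi|^s.
\end{equation}
We write $\delta_1, \ldots, \delta_n$ for the unit vectors of $l^p(n)$.

All vector-valued spaces carry Pisier's operator space structures. We use the
following standard properties from \cite[Chapters 1 and 2]{P}.

\begin{itemize}
\item[(S1)] \textbf{Factorization.} For $x \in M_N \otimes E$, with $a,b$
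denoting scalar matrices,
\begin{align*}
\|x\|_{S_N^s(E)} &= \inf \big\{ \|a\|_{2s} \|y\|_{M_N(E)} \|b\|_{2s} :
\ x = ayb \big\}, \\
\|x\|_{M_N(E)} &= \sup \big\{ \|axb\|_{S_N^s(E)} :
\ \|a\|_{2s}, \|b\|_{2s} \le 1 \big\}.
\end{align*}
Hence $cb$ norms can be computed with $S_N^s$ in place of $M_N$, and
multiplication by scalar contractions, square or not, does not increase these
norms. H\"older's inequality for $a$ and $b$ gives
\begin{equation} \label{Holder}
\|x\|_{S_N^r(E)} \le N^{1/r-1/s} \|x\|_{S_N^s(E)}
\qquad (1 \le r \le s \le \infty).
\end{equation}
\item[(S2)] \textbf{Fubini's theorem.} Isometrically,
$S_N^s(L_E^s(\Omega)) = L^s_{S_N^s(E)}(\Omega)$,
$S_N^s(S_d^s(E)) = S_{Nd}^s(E)$ and
$S_N^s(\Le_E^s(\G)) = \Le^s_{S_N^s(E)}(\G)$.
\item[(S3)] \textbf{Interpolation.} The spaces $L_E^s$ and $\Le_E^s$ form
complex interpolation scales jointly in $s$ and $E$. A completely bounded map
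$E_1 \to E_2$ acts on them with no increase of its $cb$ norm.
\end{itemize}

The upper estimate is routine and goes back to \cite{GP,GMP}. We include the
argument for completeness.

\begin{proposition} \label{Upper}
Let $G$ be a compact group and $1 \le p \le q \le 2$. Then
$\Co_q^1(l^p(n),G)$ and $\Co_q^1(l^{p'}(n),G)$ are at most $n^{1/p-1/q}$.
\end{proposition}

\begin{proof}
The Fourier transform $L^1(G) \to \Le^\infty(\G)$ is contractive, hence
completely contractive because $L^1(G)$ is a maximal operator space. Since
$L_E^1(G)$ is the operator space projective tensor product of $L^1(G)$ and
$E$, and this norm dominates the minimal one, $\Co_1^1(E,G) \le 1$ for all
$E$. Plancherel's theorem and (S2) give $\Co_2^1(l^2(n),G) = 1$.
Interpolating, with $E = l^1(n)$ or $E = l^\infty(n)$, we see that
$\Co_q^1(l^q(n),G)$ and $\Co_q^1(l^{q'}(n),G)$ are at most $1$. Next, for
$1 \le r \le s \le \infty$,
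\begin{equation} \label{Identity}
\|id\|_{cb(l^r(n),l^s(n))} \le 1, \qquad
\|id\|_{cb(l^s(n),l^r(n))} \le n^{1/r-1/s}.
\end{equation}
For $(r,s) = (1,\infty)$, the first map is a contraction into a minimal
operator space and the second is a sum of $n$ rank one contractions. The
remaining cases follow by interpolation with $r = s$. It now suffices to
factor the Fourier transform through $l^q(n)$ or $l^{q'}(n)$, noting that
$1/q'-1/p' = 1/p-1/q$.
\end{proof}

\section{The growth of $\Co_q^1(l^p(n),G)$} \label{Section-Growth}

The following statement contains theorem 3.1 of \cite{GMP}, where $G$ is
assumed to be semisimple.

\begin{theorem} \label{Growth}
Let $G$ be a compact Lie group of positive dimension and
$1 \le p < q \le 2$. The constant \eqref{K} satisfies
$2^{-\dim G/q} \le \K(G,q) \le 1$ and, for all $n \ge 1$,
$$\K(G,q) \, n^{1/p-1/q} \le \Co_q^1(l^p(n),G) \le n^{1/p-1/q}.$$
\end{theorem}

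Proposition \ref{Upper} gives the estimate on the right and, with $n = 1$,
the bound $\K(G,q) \le 1$. For the estimate on the left we need one remark on
unitary matrices.

\begin{lemma} \label{Unitaries}
If $u_1, \ldots, u_n \in M_d$ are unitary and $1 \le p \le s \le \infty$, then
$x = \sum_k u_k \otimes \delta_k$ satisfies
$\|x\|_{S_d^s(l^p(n))} \ge n^{1/p} d^{1/s}$.
\end{lemma}

\begin{proof}
By (S2) and \eqref{Holder},
$(nd)^{1/p} = \|x\|_{S_d^p(l^p(n))} \le d^{1/p-1/s} \|x\|_{S_d^s(l^p(n))}$.
\end{proof}

Choose distinct points $g_1, \ldots, g_n \in G$ and a neighborhood $\U$ of
$\Id$ so small that the sets $g_k^{-1}\U$ do not meet each other. Given a
central function $f \in L^q(G)$ supported in $\U$, with
$\widehat{f}(\pi) = \gamma_\pi I$, set
$$\Phi(g) = \sum_{k=1}^n f(g_k g) \, \delta_k.$$

\begin{itemize}
\item[$(i)$] \textbf{The norm of $\Phi$.} At each point at most one
coordinate of $\Phi$ is nonzero. Thus
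$$\|\Phi\|_{L^q_{l^p(n)}(G)} = n^{1/q} \|f\|_{L^q(G)}.$$
\item[$(ii)$] \textbf{The norm of $\widehat{\Phi}$.} We have
$\widehat{\Phi}(\pi) = \gamma_\pi \sum_k \pi(g_k) \otimes \delta_k$, so lemma
\ref{Unitaries} and \eqref{Central} yield
$$\|\widehat{\Phi}\|_{\Le^{q'}_{l^p(n)}(\G)} \ge n^{1/p}
\Big( \sum_{\pi \in \G} d_\pi^2 |\gamma_\pi|^{q'} \Big)^{1/q'}
= n^{1/p} \|\widehat{f}\|_{\Le^{q'}(\G)}.$$
\end{itemize}

Dividing and taking the supremum over $f$, we obtain
$\Co_q^1(l^p(n),G) \ge \K(G,q) \, n^{1/p-1/q}$. Only the inequality
$\K(G,q) \ge 2^{-\dim G/q}$ is left, and it is the subject of the next
section.

\section{The local Hausdorff-Young inequality \\ on compact Lie groups}
\label{Section-Local}

We now prove the local inequality of \cite[Theorem 5.1]{GMP}, with an
explicit constant.

\begin{theorem} \label{Local}
Let $G$ be a compact Lie group and $1 \le q \le 2$. For every neighborhood
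$\U$ of $\Id$,
$$\sup \left\{ \frac{\|\widehat{f}\|_{\Le^{q'}(\G)}}{\|f\|_{L^q(G)}} : \
0 \neq f \in L^q(G) \ \mbox{central}, \ \mathrm{supp}(f) \subset \U \right\}
\ge 2^{-\dim G/q}.$$
\end{theorem}

The Fourier analysis is contained in the next lemma, which holds on any
compact group. We write $V^2 = \{gh : g,h \in V\}$.

\begin{lemma} \label{Fejer}
Let $V \subset G$ be open, nonempty and invariant under conjugation. Then
$f = \mu(V)^{-1} 1_V * 1_V$ is central, vanishes outside $V^2$ and satisfies
$$\|\widehat{f}\|_{\Le^{q'}(\G)} \ge
\Big( \frac{\mu(V)}{\mu(V^2)} \Big)^{1/q} \|f\|_{L^q(G)}
\qquad (1 \le q \le 2).$$
\end{lemma}

\begin{proof}
From $f(g) = \mu(V \cap gV^{-1})/\mu(V)$ we see that $f$ is central, that
$f = 0$ outside $V^2$ and that $0 \le f \le 1$. Since
$\int_G f \, d\mu = \mu(V)$, it follows that
\begin{equation} \label{Small}
\|f\|_{L^q(G)}^q \le \mu(V).
\end{equation}
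If $\widehat{1_V}(\pi) = c_\pi I$, then $\widehat{f}(\pi) = \gamma_\pi I$ with
$\gamma_\pi = c_\pi^2/\mu(V)$. Plancherel's theorem for $1_V$ therefore reads
$\sum_\pi d_\pi^2 |\gamma_\pi| = 1$. Now apply in turn the Cauchy-Schwarz
inequality on $V^2$, Plancherel's theorem for $f$, and H\"older's inequality
to $|\gamma_\pi|^2 = |\gamma_\pi|^{2-q} |\gamma_\pi|^q$:
\begin{align*}
\frac{\mu(V)^2}{\mu(V^2)} \le \|f\|_{L^2(G)}^2
&= \sum_\pi d_\pi^2 |\gamma_\pi|^2 \\
&\le \Big( \sum_\pi d_\pi^2 |\gamma_\pi| \Big)^{2-q}
\Big( \sum_\pi d_\pi^2 |\gamma_\pi|^{q'} \Big)^{q-1}
= \|\widehat{f}\|_{\Le^{q'}(\G)}^q.
\end{align*}
For $q = 1$ the last factor is to be read as $\sup_\pi |\gamma_\pi|$.
Together with \eqref{Small}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{Local}]
Give $G$ a bi-invariant Riemannian metric and let $B_r$ be the open ball of
radius $r$ around $\Id$. Conjugations are isometries fixing $\Id$, so they
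preserve $B_r$, and the triangle inequality gives $B_r^2 \subset B_{2r}$. The
measure $\mu$ is a multiple of the Riemannian volume, so
$\mu(B_r)/r^{\dim G}$ has a finite positive limit as $r \to 0$. For small $r$
the closure of $B_{2r}$ lies in $\U$, and lemma \ref{Fejer} with $V = B_r$
shows that the supremum is at least $(\mu(B_r)/\mu(B_{2r}))^{1/q}$. This tends
to $2^{-\dim G/q}$ as $r \to 0$.
\end{proof}

Theorem \ref{Growth} is now fully proved.

\begin{remark}
In \cite{GMP} the local inequality is phrased for an arbitrary open set and
reduced by translation to neighborhoods of $\Id$. An open set need not contain
any conjugacy class, so in that generality it has to be understood as a
statement about translates of central functions. In this form it follows from
theorem \ref{Local}, since translation changes neither of the two norms.
\end{remark}

\begin{remark} \label{Sharp}
Infinite-dimensional spaces $L^p(\Omega)$ and $S^p$ contain every $l^p(n)$
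completely isometrically. By theorem \ref{Growth} they fail to have Fourier
type $q$ for $p < q \le 2$. The Fourier cotype $q'$ constant of $l^{p'}(n)$
equals $\Co_q^1(l^p(n),G)$ by the duality proved in \cite{GP}, so
$L^{p'}(\Omega)$ and $S^{p'}$ fail to have Fourier cotype $q'$.
\end{remark}

\section{On the exact value of the constants} \label{Section-Exact}

So far we have tested the Fourier transform only on $E$-valued functions. The
$cb$ norm also admits functions with values in $M_N(E)$, and these remove both
the constant and the Lie structure. Nothing in this section is needed for the
previous ones.

\begin{theorem} \label{Exact}
Let $G$ be an infinite compact group and $1 \le p < q \le 2$. Then, for all
$n \ge 1$,
$$\Co_q^1(l^p(n),G) = \Co_q^1(l^{p'}(n),G) = n^{1/p-1/q}.$$
\end{theorem}

By proposition \ref{Upper} only the lower bounds are at stake. Put $s = q'$.

\begin{lemma} \label{Test}
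Every continuous $F: G \to M_N(E)$ satisfies
$$\Big( \sum_{\pi \in \G} d_\pi
\|\widehat{F}(\pi)\|_{S_{Nd_\pi}^s(E)}^s \Big)^{1/s}
\le \Co_q^1(E,G) \, N^{1/s} \sup_{g \in G} \|F(g)\|_{M_N(E)}.$$
\end{lemma}

\begin{proof}
By (S2) the left side is the norm of $\widehat{F}$ in $S_N^s(\Le_E^s(\G))$.
By \eqref{Holder} it is at most
$N^{1/s} \Co_q^1(E,G) \|F\|_{M_N(L_E^q(G))}$. Finally, (S1) and (S2) give
\[ \|F\|_{M_N(L_E^q(G))} = \sup_{\|a\|_{2q}, \|b\|_{2q} \le 1}
\|aFb\|_{L^q_{S_N^q(E)}(G)} \le \sup_{g \in G} \|F(g)\|_{M_N(E)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of theorem \ref{Exact}]
By the Peter-Weyl theorem there are $n$ inequivalent irreducible
representations $\pi_1, \ldots, \pi_n$. Let $m$ be the product of their
degrees and let $\sigma_j$ be the direct sum of $m/d_{\pi_j}$ copies of
$\pi_j$, acting on $\C^m$. Schur's orthogonality relations give
\begin{equation} \label{Schur}
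\int_G \sigma_j(g) \sigma_i(g)^* \, d\mu(g) = 0 \qquad (i \neq j).
\end{equation}
Recall that, for a finite-dimensional unitary representation $\sigma$, the
Fourier coefficient of $g \mapsto \sigma(g)^*$ at $\pi$ is the orthogonal
projection onto the invariant vectors of $\sigma \otimes \pi$. Its rank is the
multiplicity of $\overline{\pi}$ in $\sigma$.

\medskip

$(i)$ \textbf{The space $l^{p'}(n)$.} Take $N = m$ and
$F(g) = \sum_k \sigma_k(g)^* \otimes \delta_k$. By \eqref{Identity} we have
$\|F(g)\|_{M_m(l^{p'}(n))} \le n^{1/p'}$. The coefficient of $F$ at
$\overline{\pi}_k$ is a projection of rank $m/d_{\pi_k}$ tensored with
$\delta_k$, so it contributes $m$ to the sum in lemma \ref{Test}. Hence
$$(nm)^{1/s} \le \Co_q^1(l^{p'}(n),G) \, m^{1/s} n^{1/p'},$$
which is the required bound.

\medskip

$(ii)$ \textbf{The space $l^p(n)$.} Take $N = nm^2$, let $\omega$ be a
primitive $n$-th root of unity and let $e_{jl}$ be the matrix units of $M_n$.
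Define $F = \sum_{k=1}^n F_k \otimes \delta_k$ by
$$F_k(g) = \sum_{j,l=1}^n \omega^{k(j-l)} \, e_{jl} \otimes
\sigma_j(g)^* \otimes \sigma_l(g)^*.$$
Then $F_k(g) = n \, u(g) (Q_k \otimes I \otimes I) v(g)$, where
$$u(g) = \sum_j e_{jj} \otimes \sigma_j(g)^* \otimes I, \qquad
v(g) = \sum_l e_{ll} \otimes I \otimes \sigma_l(g)^*$$
are unitary and the $Q_k = \frac{1}{n} \sum_{j,l} \omega^{k(j-l)} e_{jl}$ are
mutually orthogonal rank one projections. Up to scalar unitaries, $F(g)$ is
thus a diagonal matrix with entries $n\delta_k$. This shows that
$\|F(g)\|_{M_N(l^p(n))} = n$.

Fix $\pi \in \G$ and let $P_{jl}$ be the projection onto the invariant vectors
of $\sigma_j \otimes \sigma_l \otimes \pi$. Then
$$W_k := \widehat{F}_k(\pi) = \sum_{j,l} \omega^{k(j-l)} e_{jl} \otimes P_{jl}.$$
Since $P_{il} = (\sigma_i \otimes \sigma_l \otimes \pi)(g)^* P_{il}$ for all
$g$, relation \eqref{Schur} gives
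$$P_{jl} P_{il} = \Big( \int_G \sigma_j(g) \sigma_i(g)^* \, d\mu(g)
\otimes I \otimes I \Big) P_{il} = 0 \qquad (i \neq j).$$
In the same way $P_{jl} P_{ji} = 0$ for $i \neq l$. Consequently
$$W_k W_k^* = \sum_{j,l} e_{jj} \otimes P_{jl} \qquad \mbox{and} \qquad
W_k^* W_k = \sum_{j,l} e_{ll} \otimes P_{jl}$$
are projections of rank $r_\pi = \sum_{j,l} \operatorname{rank} P_{jl}$ which
do not depend on $k$. If $r_\pi > 0$, let $a$ and $b$ be isometries from
$\C^{r_\pi}$ onto their respective ranges. The matrices $a^* W_k b$ are
unitary, so (S1) and lemma \ref{Unitaries} give
$$\|\widehat{F}(\pi)\|_{S^s_{Nd_\pi}(l^p(n))} \ge n^{1/p} r_\pi^{1/s}.$$
Each of the $n^2$ representations $\sigma_j \otimes \sigma_l$ has degree
$m^2$, whence $\sum_\pi d_\pi r_\pi = n^2m^2 = nN$. Lemma \ref{Test} now yields
$$n^{1/p} (nN)^{1/s} \le \Co_q^1(l^p(n),G) \, N^{1/s} \, n.$$
As $1/s - 1 = -1/q$, the proof is finished.
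\end{proof}

\begin{remark}
Arguing as in remark \ref{Sharp}, we conclude that for $1 \le p \le \infty$ no
infinite-dimensional $L^p(\Omega)$ or $S^p$ has Fourier type larger than
$\min(p,p')$, or Fourier cotype smaller than $\max(p,p')$, with respect to any
infinite compact group.
\end{remark}

\begin{remark}
Theorem \ref{Exact} concerns the $cb$ norm, and says nothing about the local
constant \eqref{K}. The proof of theorem \ref{Growth} bounds from below the
ordinary operator norm of $\Fo_{G,l^p(n)}$ as well. Its constant
$2^{-\dim G/q}$ is not optimal, and for the exact value of $\K(G,q)$ one still
needs \cite{CMMP}.
\end{remark}

\end{document}
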